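# The Optimal Privacy Loss of Exact Channel Simulation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Poisson private representation (PPR) simulates any $\varepsilon$-differentially private mechanism exactly and with a nearly minimal message, but raises the privacy parameter to $2\alpha\varepsilon$, where $\alpha>1$. Liu's thesis asks whether the factor two is fundamental. We show that the answer depends on the privacy model.

For local privacy, the factor can be removed. A new encoder achieves $\alpha\varepsilon$, and its worst-case redundancy as $\alpha\to1$ is optimal, including the leading constant. We also characterize exactly how many messages a fixed-length scheme needs. For central and metric privacy, no scheme with bounded redundancy achieves $2\varepsilon$ or less. At $2\alpha\varepsilon$ the optimal redundancy is $(1+o(1))/(\alpha-1)$ nats, which PPR attains.

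## 1. Overview

A user holds data $x$ and wants a server to obtain a sample from a private mechanism $P_x$. With shared randomness, it suffices to send a short index $K$. The server then sees both the index and the shared randomness, so this pair must be private.

The thesis [1] develops Poisson-process codes for networks, for secrecy and for privacy. We improve its main result on privacy, the PPR theorem ([1, Chapter 5], based on [2]). For every $\varepsilon$-differentially private (DP) mechanism, proposal distribution $Q$ and $\alpha>1$, PPR is exact, is $2\alpha\varepsilon$-DP, and satisfies

$$
\mathbb E[\ln K]\le D(P_x\Vert Q)+\frac{\ln 3.56}{\min\{(\alpha-1)/2,\,1\}}. \tag{1}
$$

We call the excess of $\mathbb E[\ln K]$ over $D(P_x\Vert Q)$ the *redundancy*. The thesis closes by asking whether the doubling of $\varepsilon$ can be avoided. Our answer has three parts.

1. **Local privacy.** Keeping the shared randomness and decoder of PPR, we obtain an exact $\alpha\varepsilon$-DP scheme with redundancy at most $\frac1{e(\alpha-1)}+6\ln\big(2+\frac1{\alpha-1}\big)+7$. The first term cannot be improved uniformly in $\varepsilon$, and $\alpha=1$ is impossible.

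2. **Fixed-length messages.** Every $\varepsilon$-locally private mechanism can be simulated exactly under $\varepsilon'$-DP with $\big\lceil e^{\varepsilon}\big(\frac{e^{\varepsilon'}-1}{e^{\varepsilon'}-e^{\varepsilon}}\big)^2\big\rceil$ messages. For example, nine bits simulate any $4$-locally private mechanism at privacy $4.4$, whereas the PPR guarantee exceeds $8$. With the best parameters, our scheme uses the smallest possible number of messages in the worst case.

3. **Central privacy.** The factor two is necessary, even for databases of bits. So is the blow-up of order $1/(\alpha-1)$ in (1), and we determine its constant.

## 2. Related Work

### 2.1 Compression of private mechanisms

Bassily and Smith [3] and Bun, Nelson and Stemmer [4] compress local randomizers by rejection sampling. Feldman and Talwar [5] avoid a loss in $\varepsilon$ by using pseudorandom generators. Shah et al. [6] show that minimal random coding is $2\varepsilon$-DP. These methods approximate the output distribution. The recent approximate variant of PPR in [7] still has the guarantee $2\alpha\varepsilon$.

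The closest precursor of our encoder is the modified minimal random coding of [6]. It keeps the probability of each candidate between two fixed thresholds and is $\varepsilon$-DP. It applies to "cap-based" mechanisms, whose densities take two values, and it changes the output distribution. We borrow the idea of fixed thresholds. Giving extra weight to a fixed number of candidates also appears in the $k$-closest encoding of Isik et al. [8]. Our reduction to two density levels is in the spirit of the staircase mechanisms of [9]. What we add is exactness for every locally private mechanism, a length governed by $D(P_x\Vert Q)$, and converses.

### 2.2 Channel simulation

We use the Poisson functional representation [10] and the generalized Poisson matching lemma [11]. Rowan, Phan and Khisti [12] give exact simulation from finitely many shared samples when the input alphabet is finite; our bounds do not depend on that alphabet. One step of our central converse views a graph as a quotient of a Hamming cube, a device from metric embedding theory (see [13]). We know of no earlier lower bound on the privacy loss of generic exact simulation.

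## 3. Preliminaries

Lengths are in nats and $\varepsilon>0$ throughout. A mechanism $(P_x)_x$ is $\varepsilon$-DP if $P_x\le e^\varepsilon P_{x'}$ for all neighbors $x,x'$. In the *local* model, all pairs of inputs are neighbors. In the *central* model, inputs are strings of records, and neighbors differ in one record. Central DP is metric privacy for the Hamming metric.

**Definition 1 (Scheme).** A scheme consists of shared randomness $W$ independent of the input, an encoder that draws $K\in\{1,2,\dots\}$ with probabilities $\pi_x(k\mid W)$, and a decoder $Z=g(W,K)$. It is *exact* if $Z\sim P_x$ for every $x$. It is *$\varepsilon'$-DP* if $x\mapsto(W,K)$ is $\varepsilon'$-DP, that is, if for all $k$ and all neighbors,

$$
\pi_x(k\mid W)\le e^{\varepsilon'}\pi_{x'}(k\mid W)\quad\text{almost surely.}
$$

Any coins of the decoder can be included in $W$.

**Definition 2 (Optimal redundancy).** Let $R_{\rm loc}(\varepsilon,\varepsilon')$ be the infimum of all $R$ with the following property. For every $\varepsilon$-DP local mechanism and every distribution $Q$ with $P_x\ll Q$ for all $x$, some exact $\varepsilon'$-DP scheme satisfies

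$$
\mathbb E[\ln K\mid X=x]\le D(P_x\Vert Q)+R\quad\text{for all }x.
$$

Define $R_{\rm cen}(\varepsilon,\varepsilon')$ in the same way for the central model.

If $\mathbb E[\log_2K]\le L$, then $K$ has a prefix-free code of expected length at most $L+\log_2(L+1)+2$ bits [10]. Conversely, numbering the words of a prefix-free code by length shows that its expected length is at least $\mathbb E[\log_2K]$. In each of our converses, $Q$ is the output distribution under a random input, so the lower bounds also hold relative to $I(X;Z)$.

Let $Z_1,Z_2,\dots$ be i.i.d. from $Q$, and let $T_1<T_2<\cdots$ be an independent Poisson process of rate one. For a probability density $p$ with respect to $Q$, let $K_j(p)$ be the index of the $j$-th smallest ratio $T_i/p(Z_i)$.

**Lemma 3 ([10, 11]).** The ordered ratios form a Poisson process of rate one, independent of the samples $Z_{K_j(p)}$, which are i.i.d. with density $p$. Moreover,

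$$
\mathbb E[K_j(p)\mid Z_{K_j(p)}]\le 1+j\,p(Z_{K_j(p)}).
$$

Write $r_x=\mathrm dP_x/\mathrm dQ$. Since $\mathbb E_{P_x}[1/r_x]\le1$, Jensen's inequality gives

$$
\mathbb E_{P_x}[\ln(1+r_x)]\le D(P_x\Vert Q)+\ln2. \tag{2}
$$

## 4. The Shortlist Encoder

PPR draws $k$ with probability proportional to $(r_x(Z_k)/T_k)^\alpha$. A change of input can move both this weight and the normalizing sum, which is the source of the factor two. Our encoder always favors the same number of candidates, so its normalizing sum is constant.

Fix an $\varepsilon$-DP local mechanism. Let $M$ be the essential supremum of the family $(r_x)_x$, and let $\mu=\int M\,\mathrm dQ$. For each $x$, we have $r_x\le M\le e^\varepsilon r_x$ almost everywhere.

If all $P_x$ coincide, then $K=K_1(r_x)$ is exact, reveals nothing, and has redundancy at most $\ln 2$. A single message also suffices, since the sample itself can be shared. We exclude this case, so that $1<\mu<e^\varepsilon$.

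For a parameter $0<\lambda\le e^{-\varepsilon}$, put

$$
v_x=\frac{r_x-\lambda M}{1-\lambda},\qquad \ell=\lambda\mu,\qquad \beta=\int v_x\,\mathrm dQ=\frac{1-\ell}{1-\lambda},\qquad \rho=\frac\beta\mu .
$$

The numbers $\ell,\beta,\rho$ lie in $(0,1)$ and do not depend on $x$. Also,

$$
0\le v_x\le r_x\le M,\qquad r_x=v_x+\lambda(M-v_x),\qquad 1-\beta=\lambda(\mu-\beta)=\ell(1-\rho). \tag{3}
$$

The other parameters are integers $1\le b<N$ and a probability $\omega\in[0,1)$. The scheme works as follows.

1. The shared randomness is $(Z_i)_i$. The encoder generates $(T_i)_i$.
2. Let $\Gamma$ be the $(N+1)$-th smallest value of $T_i/M(Z_i)$. The $N$ points with $T_i<\Gamma M(Z_i)$ are the *candidates*.
3. Call a candidate *high* if $T_i<\Gamma v_x(Z_i)$, and *low* otherwise. Let $H$ be the number of high candidates.
4. Form a *shortlist* of $b$ candidates. If $H\ge b$, take the $b$ high candidates with the smallest $T_i/v_x(Z_i)$. Otherwise take all high candidates and $b-H$ uniformly random low ones.
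5. With probability $\omega$, choose $K$ uniformly from the shortlist. Otherwise choose it uniformly from all candidates.
6. The decoder outputs $Z_K$.

As in PPR, the decoder needs only $Q$ and the shared samples. The encoder needs the envelope $M$ in addition to $P_x$.

**Proposition 4 (Exactness and privacy).** We have $H\sim\mathrm{Bin}(N,\rho)$. The scheme is exact if

$$
(1-\omega)\rho+\omega\,\frac{\mathbb E\min\{H,b\}}{b}=\beta. \tag{4}
$$

It is $\varepsilon'$-DP, even if $(T_i)_i$ is revealed, provided that

$$
1+\frac{N\omega}{b(1-\omega)}\le e^{\varepsilon'}. \tag{5}
$$

Thus exactness reduces to a single scalar equation. Lemma 3 and Proposition 4 are proved in Appendix A. Choosing the parameters gives the next result, proved in Appendix B.

**Theorem 5 (Compression under local DP).** For every $\varepsilon$-DP local mechanism, proposal $Q$ and $\Delta>0$, the parameters can be chosen so that the scheme is exact, is $(\varepsilon+\Delta)$-DP, and satisfies, for every $x$,

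$$
\mathbb E[\ln K]\le D(P_x\Vert Q)+\varepsilon e^{-\Delta}+6\ln\Big(2+\frac\varepsilon\Delta\Big)+7.
$$

If $(T_i)_i$ is also shared and the decoder knows $M$, the encoder can instead send the position of its choice among the $N$ candidates. This fixed-length version is optimal, as we prove in Appendix C.

**Theorem 6 (Optimal number of messages).** Let $\varepsilon'>\varepsilon$. Every $\varepsilon$-DP local mechanism has an exact $\varepsilon'$-DP scheme with $N$ messages if and only if, for every $\rho\in(0,1)$ and $H\sim\mathrm{Bin}(N,\rho)$,

$$
\max_{0\le u\le1}\ \mathbb E\min\Big\{ue^{\varepsilon'}\frac HN,\ 1-u\Big(1-\frac HN\Big)\Big\}\ \ge\ \frac{\rho e^\varepsilon}{1+\rho(e^\varepsilon-1)}. \tag{6}
$$

When (6) holds, the shortlist encoder provides such a scheme. The least such $N$ lies between $\nu/28$ and $\lceil\nu\rceil$, where

$$
\nu=e^\varepsilon\Big(\frac{e^{\varepsilon'}-1}{e^{\varepsilon'}-e^\varepsilon}\Big)^2 .
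$$

The following bounds apply to all variable-length schemes. The proof is in Appendix D.

**Theorem 7 (Converse under local DP).**

(a) For all $\Delta>0$, we have $R_{\rm loc}(\varepsilon,\varepsilon+\Delta)\ge\varepsilon e^{-\Delta}-1$.

(b) For $0<\Delta\le1$, we have $R_{\rm loc}(\varepsilon,\varepsilon+\Delta)=2\ln(1/\Delta)+O_\varepsilon(1)$. In particular, $R_{\rm loc}(\varepsilon,\varepsilon)=\infty$.

Take $\Delta=(\alpha-1)\varepsilon$. Then $\varepsilon e^{-\Delta}$ is largest at $\varepsilon=1/(\alpha-1)$, so Theorems 5 and 7(a) give the following.

**Corollary 8.** For every $\alpha>1$,

$$
\frac1{e(\alpha-1)}-1\ \le\ \sup_{\varepsilon>0}R_{\rm loc}(\varepsilon,\alpha\varepsilon)\ \le\ \frac1{e(\alpha-1)}+6\ln\Big(2+\frac1{\alpha-1}\Big)+7.
$$

## 5. Central and Metric Privacy

The shortlist encoder relies on one envelope being within a factor $e^\varepsilon$ of every $r_x$. A central mechanism need not have such an envelope, and no other scheme can make up for this.

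**Theorem 9 (The factor two is necessary under central DP).** If $\varepsilon'\le2\varepsilon$, then $R_{\rm cen}(\varepsilon,\varepsilon')=\infty$. For every $\alpha>1$,

$$
\frac1{\alpha-1}-\ln\frac{\alpha}{\alpha-1}-\varepsilon-1\ \le\ R_{\rm cen}(\varepsilon,2\alpha\varepsilon)\ \le\ \frac1{\alpha-1}+3.
$$

The lower bounds hold for mechanisms with binary records and finite output alphabets. The upper bound is attained by PPR, for any neighbor relation and for metric privacy.

The proof is in Appendix E. For $\varepsilon'<2\varepsilon$ it shows more: $\mathbb E[\ln K]$ is unbounded on a family of mechanisms whose divergences $D(P_x\Vert Q)$ are uniformly bounded.

The idea is as follows. Once $W$ is fixed, the likely messages decode to a small set of outputs. Consider an input under which every output in this set has its weight lowered by $e^{-\varepsilon}$. The encoder must still send some message. But for each output $z$ in the set, this input is adjacent to one that lowers only $z$, by $e^{-2\varepsilon}$. These latter inputs are specified without reference to $W$, so exactness applies to them. Summing over $z$ gives, approximately, $1\le e^{\varepsilon'}e^{-2\varepsilon}$. Taking several steps instead of one forces a heavy tail on $K$.

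## 6. Discussion and Conclusion

At bounded redundancy, the optimal privacy multiplier is $1$ in the local model and $2$ in the central model, and neither is attained. For fixed $\varepsilon$, exceeding the optimum by a factor $\alpha$ close to $1$ costs about $2\ln\frac1{\alpha-1}$ nats locally and $\frac1{\alpha-1}$ nats centrally.

Several finer questions remain. The logarithmic term of Theorem 5 is not matched for every pair $(\varepsilon,\Delta)$, and its constants are not optimized. The central converse uses very many records, so it leaves open the best multiplier for a fixed number of records greater than one. We have not studied running time or approximate DP.

## Appendix A. Proofs of Lemma 3 and Proposition 4

**Lemma 3.** The first assertion is the mapping theorem for Poisson processes [14]. For the second, condition on the $j$-th point having sample $z$ and ratio $\tau$, so that its time is $\tau p(z)$. Put $c=\int\min\{p,p(z)\}\,\mathrm dQ$.

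The $j-1$ points of smaller ratio are uniform on $\{(z',t):t<\tau p(z')\}$, and each has an earlier time with probability $c$. The remaining points form a Poisson process outside this region, and on average $\tau(p(z)-c)$ of them have an earlier time. Since $\mathbb E\tau=j$,

$$
\mathbb E[K_j(p)-1\mid z]=(j-1)c+j(p(z)-c)\le jp(z).\qquad\square
$$

**Proposition 4.** List the candidates in random order. Given $\Gamma$, they are i.i.d. uniform on $\{(z,t):t<\Gamma M(z)\}$, with respect to the product of $Q$ and Lebesgue measure. Each is therefore high with probability $\rho$, independently.

Condition further on which candidates are high and on the ratios $T_i/v_x(Z_i)$ of those candidates. High samples then have density $v_x/\beta$, and low samples have density $(M-v_x)/(\mu-\beta)$. The selection uses only the conditioned information and independent coins. By (4), it picks a high candidate with probability $\beta$. By (3), the output density is

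$$
v_x+\frac{1-\beta}{\mu-\beta}(M-v_x)=r_x .
$$

Given $(Z_i,T_i)_i$, the set of candidates does not depend on $x$. Each candidate is chosen with probability between $(1-\omega)/N$ and $(1-\omega)/N+\omega/b$. The ratio of these numbers is the left side of (5). $\square$

## Appendix B. Proof of Theorem 5

Put $\varepsilon'=\varepsilon+\Delta$ and $y=2+\varepsilon/\Delta$, so that $\varepsilon'=(y-1)\Delta$. Choose

$$
\varepsilon_1=\varepsilon'-\frac\Delta y,\qquad \lambda=e^{-\varepsilon_1},\qquad s=\frac12\max\Big\{\frac\Delta y,\frac1{y^2}\Big\},\qquad b=\lceil24y^5\rceil,\qquad N=\Big\lfloor\frac{e^sb}{\rho}\Big\rfloor .
$$

Then $\Delta_1:=\varepsilon_1-\varepsilon=\Delta(1-1/y)\ge\Delta/2$. Also $bs\ge12y^3\ge96$, so $N>b$. Finally,

$$
\frac{e^{\varepsilon'}-1}{e^{\varepsilon_1}-1}\ge\max\Big\{e^{\varepsilon'-\varepsilon_1},\frac{\varepsilon'}{\varepsilon_1}\Big\}\ge e^{2s}. \tag{7}
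$$

**Exactness and privacy.** Let $\zeta=\mathbb E(b-H)^+/(b(1-\rho))$. We have $(b-H)^+/b\le(1-H/N)\mathbf 1\{H<b\}$, and hence $\zeta\le\Pr(H'<b)$, where $H'\sim\mathrm{Bin}(N-1,\rho)$.

The mean $m$ of $H'$ lies in $[e^sb-2,\,e^sb]$, so $m-b\ge\frac{47}{48}(e^s-1)b$. The Chernoff bound and the inequality $(e^s-1)^2\ge s^2e^s$ give

$$
\zeta\le e^{-(m-b)^2/(2m)}\le e^{-0.47\,bs^2}\le e^{-5sy^3}.
$$

Moreover, $\varepsilon_1\le y\Delta\le2sy^2\le sy^3$, and

$$
-\ln(1-e^{-s})\le\ln(1+1/s)\le\ln(1+2y^2)\le2y\le4sy^3 .
$$

Thus $\zeta\le\lambda(1-e^{-s})\le\ell(1-e^{-s})$.

By (3), equation (4) is equivalent to $1-\omega+\omega\zeta=\ell$. We therefore take $\omega=(1-\ell)/(1-\zeta)\in(0,1)$. Using $1-\ell=\rho\ell(e^{\varepsilon_1}-1)$ and (7), we get

$$
1+\frac{N\omega}{b(1-\omega)}=1+\frac{N\rho}{b}\cdot\frac{e^{\varepsilon_1}-1}{1-\zeta/\ell}\le1+e^{2s}(e^{\varepsilon_1}-1)\le e^{\varepsilon'} .
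$$

By Proposition 4, the scheme is exact and $\varepsilon'$-DP.

**Size of the index.** Let $\mathcal G$ be the event that Step 5 uses the shortlist and picks a high candidate. Then

$$
\Pr(\mathcal G^c)=1-\omega+\omega(1-\rho)\zeta\le\ell .
$$

Define $\Lambda=b\,v_x(Z_K)/\beta$ on $\mathcal G$ and $\Lambda=N M(Z_K)/\mu$ on $\mathcal G^c$. Condition on the Poisson process.

- On $\mathcal G$, the index is $K_j(v_x/\beta)$ for some $j\le b$. Each such outcome has probability at most $1/b$.
- On $\mathcal G^c$, the index is $K_j(M/\mu)$ for some $j\le N$. Each such outcome has probability at most $1/N$. Indeed, the uniform choice contributes $(1-\omega)/N$, and a low candidate receives in addition $\omega(b-H)^+/(b(N-H))\le\omega/N$.

By Lemma 3, each case contributes at most $1$ to $\mathbb E[K/(1+\Lambda)]$. Jensen's inequality gives $\mathbb E\ln K\le\ln2+\mathbb E\ln(1+\Lambda)$.

On $\mathcal G$ we have $\Lambda\le(b/\beta)r_x(Z_K)$. On $\mathcal G^c$ we have $\Lambda\le(b/\beta)e^{\varepsilon+s}r_x(Z_K)$. Since $Z_K\sim P_x$, inequality (2) yields

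$$
\mathbb E\ln K\le D(P_x\Vert Q)+2\ln2+\ln(b/\beta)+\ell(\varepsilon+s).
$$

Now $\ell\le e^{-\Delta_1}$. By concavity of $1-e^{-t}$,

$$
\beta\ge\frac{1-e^{-\Delta_1}}{1-e^{-\varepsilon_1}}\ge\frac{\Delta_1}{\varepsilon_1}\ge\frac1y,
$$

so $b/\beta\le25y^6$. Since $\varepsilon/y\le\Delta$,

$$
\ell\varepsilon-\varepsilon e^{-\Delta}\le\varepsilon e^{-\Delta_1}\frac\Delta y\le\Delta^2e^{-\Delta/2}\le\frac{16}{e^2},
\qquad
\ell s\le e^{-\Delta/2}\max\Big\{\frac\Delta4,\frac18\Big\}\le\frac1{2e}.
$$

The constants sum to $2\ln2+\ln25+16/e^2+1/(2e)<7$. $\square$

## Appendix C. Proof of Theorem 6

Write $\Delta=\varepsilon'-\varepsilon$. Let $F(u)$ be the expectation in (6), and let $\beta(\rho)$ be the right side of (6).

**Sufficiency.** Use the shortlist encoder with $\lambda=e^{-\varepsilon}$ and with any one of the $P_x$ as $Q$. By (3), $\beta=\beta(\rho)>\rho$.

The function $F$ is piecewise linear, with breakpoints

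$$
u_b=\frac{N}{N+b(e^{\varepsilon'}-1)},\qquad 0\le b\le N.
$$

We have $F(0)=0$ and $F(u_0)=F(u_N)=\rho$. Hence (6) gives $F(u_b)\ge\beta$ for some $1\le b<N$. Separating the cases $H\le b$ and $H\ge b$ shows that

$$
F(u_b)=u_b\rho+(1-u_b)\frac{\mathbb E\min\{H,b\}}b .
$$

So (4) has a solution $\omega\le1-u_b$, and this solution satisfies (5).

**Necessity.** Let $\rho$ be rational, and let $n\ge N$ be such that $\rho n$ is an integer. The *subset mechanism* takes as input a set $S\subset\{1,\dots,n\}$ of size $\rho n$ and has

$$
P_S(z)\propto e^{\varepsilon\mathbf 1\{z\in S\}}.
$$

It is $\varepsilon$-DP in the local model, and $P_S(S)=\beta(\rho)$.

For an exact $\varepsilon'$-DP scheme, put $u_z=\min_S\Pr(Z=z\mid W,S)$ and $u=\sum_zu_z\le1$. Privacy gives $u_z\le\Pr(Z=z\mid W,S)\le e^{\varepsilon'}u_z$. For uniformly random $S$, it follows that

$$
\beta(\rho)\le\mathbb E\min\Big\{e^{\varepsilon'}\sum_{z\in S}u_z,\ 1-\sum_{z\notin S}u_z\Big\}. \tag{8}
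$$

Suppose there are $N$ messages. Given $W$, choose $N$ distinct outputs containing the support of $(u_z)_z$. The conditional expectation in (8) is a symmetric concave function of their $N$ weights. It therefore does not decrease when every weight is replaced by $u/N$.

This gives (6) with a hypergeometric $H$. Letting $n\to\infty$ gives the binomial version, and continuity extends it to all $\rho$.

**The upper estimate.** Let $A=ue^{\varepsilon'}H/N$ and $B=1-u(1-H/N)$, and put $\ell=1/(1+\rho(e^\varepsilon-1))$. Define

$$
a=\mathbb EA-\beta(\rho)=\rho(ue^{\varepsilon'}-\ell e^\varepsilon),\qquad c=\mathbb EB-\beta(\rho)=(1-\rho)(\ell-u).
$$

Then

$$
2(F(u)-\beta(\rho))=a+c-\mathbb E|A-B|. \tag{9}
$$

The difference $A-B$ has mean $a-c$ and variance $V=u^2(e^{\varepsilon'}-1)^2\rho(1-\rho)/N$. Thus $\mathbb E|A-B|\le\sqrt{(a-c)^2+V}$, and (9) is nonnegative whenever $a,c\ge0$ and $4ac\ge V$.

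For $u=2\ell/(1+e^\Delta)$, both $a$ and $c$ are positive, and

$$
4ac=u^2e^\varepsilon(e^\Delta-1)^2\rho(1-\rho).
$$

The condition $4ac\ge V$ is then exactly $N\ge\nu$.

**The lower estimate.** Take $\rho=1/(1+e^\varepsilon)$, so that $\beta(\rho)=1/2$ and $a+c=u(1-\rho)(e^\Delta-1)$. Suppose $F(u)\ge1/2$. Then $u>0$. Since $F(u)\le\Pr(H\ge1)\le N\rho$, we also have $\sigma^2:=N\rho(1-\rho)\ge1/4$.

Therefore $\mathbb E(H-N\rho)^4\le3\sigma^4+\sigma^2\le7\sigma^4$, and Hölder's inequality gives $\mathbb E|H-N\rho|\ge\sigma/\sqrt7$. Any integrable $Y$ satisfies $\mathbb E|Y|\ge\frac12\mathbb E|Y-\mathbb EY|$. Applying this to $A-B$ in (9) gives

$$
(1-\rho)(e^\Delta-1)\ge\frac{(e^{\varepsilon'}-1)\sigma}{2\sqrt7\,N},
$$

which rearranges to $N\ge\nu/28$. $\square$

## Appendix D. Proof of Theorem 7

Let $\varepsilon'=\varepsilon+\Delta$. In both parts, the input and $Q$ are uniform. We use $\mathbb E\ln K=\int_1^\infty\Pr(K>t)\,\mathrm dt/t$.

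**Part (a).** Consider randomized response on $n$ symbols, with $P_x(z)\propto e^{\varepsilon\mathbf 1\{z=x\}}$. Its divergence from $Q$ tends to zero as $n\to\infty$. Exactness gives

$$
\mathbb E\sum_k\pi_{g(W,k)}(k\mid W)=n\Pr(Z=X)=\frac{ne^\varepsilon}{e^\varepsilon+n-1}=:\gamma_n .
$$

Each summand is at most $1$. By privacy, it is also at most $e^{\varepsilon'}\Pr(K=k\mid W)$. Hence $\gamma_n\le t+e^{\varepsilon'}\Pr(K>t)$ for all $t\ge1$. Integrating over $1\le t\le\gamma_n$,

$$
\mathbb E\ln K\ge e^{-\varepsilon'}(\gamma_n\ln\gamma_n-\gamma_n+1).
$$

As $n\to\infty$, the limit of the right side is at least $\varepsilon e^{-\Delta}-1$.

**Part (b).** Theorem 6 gives the upper bound $\ln\lceil\nu\rceil=2\ln(1/\Delta)+O_\varepsilon(1)$.

For the lower bound, use the subset mechanism with $\rho=1/2$, whose divergence from $Q$ is at most $\varepsilon$. Put $\beta=e^\varepsilon/(1+e^\varepsilon)$. Inequality (8) holds for any number of messages. Let $A$ and $B$ now denote the two entries of its minimum. Since $\beta\ge1/2$,

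$$
\min\{A,B\}\le(1-\beta)A+\beta B-(1-\beta)|A-B|.
$$

Given $W$, the first two terms have total mean $\beta+\beta u(e^\Delta-1)/2$. Thus (8) implies

$$
\mathbb E|A-B|\le e^\varepsilon(e^\Delta-1)/2. \tag{10}
$$

Fix $k\le n/4$ and condition on $W$. Choose distinct outputs $z_1,\dots,z_k$ that include $g(W,1),\dots,g(W,k)$. Choose $k$ further distinct outputs $z'_j$ with $u_{z'_j}\le2/n$. These exist because $\sum_zu_z\le1$.

Independently for each $j$, swap the memberships of $z_j$ and $z'_j$ in $S$ with probability $1/2$. This preserves the distribution of $S$. Each pair has exactly one member in $S$ with probability at least $1/2$. Also,

$$
A-B=(e^{\varepsilon'}-1)\sum_{z\in S}u_z+u-1.
$$

For independent fair signs and any constant $C$, Khintchine's inequality [15] gives

$$
\mathbb E\Big|C+\sum_{j\le k}\pm a_j\Big|\ge\frac{\Vert a\Vert_2}{\sqrt2}\ge\frac{\Vert a\Vert_1}{\sqrt{2k}}.
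$$

Applying it to the swaps,

$$
\mathbb E\big[|A-B|\,\big|\,W\big]\ge\frac{e^{\varepsilon'}-1}{4\sqrt{2k}}\sum_{j\le k}|u_{z_j}-u_{z'_j}|\ge\frac{e^{\varepsilon'}-1}{4\sqrt{2k}}\Big(e^{-\varepsilon'}\Pr(K\le k\mid W)-\frac{2k}n\Big).
$$

Together with (10), this gives

$$
\Pr(K\le k)\le\eta\sqrt k+\frac{2ke^{\varepsilon'}}n,\qquad \eta=\frac{3e^\varepsilon(e^\Delta-1)}{1-e^{-\varepsilon}}.
$$

If $\eta<1$, integrate over $1\le t\le\eta^{-2}$ and let $n\to\infty$ to obtain

$$
R_{\rm loc}(\varepsilon,\varepsilon')\ge2\ln(1/\eta)-2-\varepsilon.
$$

For $\eta\ge1$ this bound is trivial. Finally, $R_{\rm loc}$ is nonincreasing in $\varepsilon'$, so letting $\Delta\to0$ gives $R_{\rm loc}(\varepsilon,\varepsilon)=\infty$. $\square$

## Appendix E. Proof of Theorem 9

### E.1 The upper bound

We use the following facts from [1, Chapter 5 and Appendix C]. PPR is exact and $2\alpha\varepsilon$-DP, and the same multiplier holds for metric privacy. Its index can be written as $K=\arg\min_i\Theta_i$, where

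$$
\Theta_i=\frac{T_iV_i^{1/\alpha}}{r_x(Z_i)}
$$

and the $V_i$ are i.i.d. $\mathrm{Exp}(1)$. Finally, $\mathbb E[K\mid T_K]\le1+T_K$.

Put $a=1-1/\alpha$. By the mapping theorem, the pairs $(\Theta_i,V_i)$ form a Poisson process with intensity $v^{a-1}e^{-v}\,\mathrm dt\,\mathrm dv$. So $\Theta_K$ is exponential with rate $\Gamma(a)\ge1$, where $\Gamma$ here is the gamma function, and $V_K\sim\mathrm{Gamma}(a)$. In particular, $\mathbb E\ln^+\Theta_K\le\ln2$.

The variable $V_K$ has the same distribution as $V'U^{1/a}$, where $V'\sim\mathrm{Gamma}(1+a)$ and $U$ is independent and uniform on $[0,1]$. Since $V'$ stochastically dominates $\mathrm{Exp}(1)$, we get $\mathbb E\ln^+(1/V_K)\le1+1/a$.

Now $T_K=r_x(Z_K)\Theta_KV_K^{-1/\alpha}$. By Jensen's inequality and (2),

$$
\mathbb E\ln K\le\mathbb E\ln(1+T_K)\le D(P_x\Vert Q)+2\ln2+\frac{1+1/a}{\alpha}\le D(P_x\Vert Q)+\frac1{\alpha-1}+3 .
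$$

### E.2 The hard mechanism

Fix $0<\theta<\varepsilon$ and integers $J,s\ge2$. Below, $o(1)$ refers to $n\to\infty$ with the other parameters fixed. For $f\in\{-J,\dots,J\}^n$, define

$$
P_f(z)=\frac{e^{\theta f_z}}{\Sigma_f},\qquad \Sigma_f=\sum_{z=1}^ne^{\theta f_z}.
$$

Let $Q$ be uniform, so that $D(P_f\Vert Q)\le2J\theta$.

Call $f$ and $f'$ *adjacent* if they differ in at most $s$ coordinates, by one in each. Then $P_f/P_{f'}\le e^\theta(1+se^{2J\theta}/n)$, which is at most $e^\varepsilon$ for large $n$.

We realize this adjacency with binary records. Regard $y\in(\mathbb F_2^{2J})^n$ as $n$ blocks of bits. Let $\mathcal V$ be the set of nonzero such vectors with at most one $1$ per block and at most $s$ ones in total. A database is an element $x\in\{0,1\}^{\mathcal V}$. Define

$$
y(x)=\sum_{v\in\mathcal V}x_vv,\qquad f_z(x)=\big(\text{number of ones in block }z\text{ of }y(x)\big)-J.
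$$

The linear map $x\mapsto y(x)$ is onto. Changing one record moves $f(x)$ to an adjacent vector, so $x\mapsto P_{f(x)}$ is an $\varepsilon$-DP central mechanism.

Take an exact $\varepsilon'$-DP scheme for this mechanism. Define $\pi_f$ by averaging $\pi_x$ uniformly over $\{x:f(x)=f\}$. This gives an exact scheme for $(P_f)_f$, with the same bounds on $\mathbb E\ln K$. We claim that, almost surely,

$$
\pi_f(k\mid W)\le e^{\varepsilon'}\pi_{f'}(k\mid W)\quad\text{for all }k\text{ and all adjacent }f,f'. \tag{11}
$$

To see this, draw $x$ uniformly subject to $f(x)=f$. In each block of $y(x)$ whose weight must rise, mark a uniformly random zero. In each block whose weight must fall, mark a uniformly random one. The marks form a vector $v\in\mathcal V$. Flip the record $x_v$ to obtain $x'$.

By symmetry, $y(x')=y(x)+v$ is uniform among the vectors with the new block weights. Given $y(x)$ and $v$, the database $x'$ is uniform among the preimages of $y(x')$. So $x'$ is uniform subject to $f(x')=f'$, and it is a neighbor of $x$. Averaging the privacy inequality over this coupling proves (11).

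### E.3 A lower bound on the tail of the index

Suppose that $\mathbb E\ln K\le L$ for every input. Draw the coordinates of $f$ independently of each other and of $W$, with

$$
\Pr(f_z=j)=p_j=\frac{e^{-\theta j}}c\quad(1\le j\le J),\qquad c=\sum_{j=1}^Je^{-\theta j}.
$$

The ratio $\Sigma_f/n$ is bounded above and away from zero, and it tends to $J/c$ in probability. With $Y=\ln(KJp_{f_Z})$, it follows that

$$
\mathbb EY=\mathbb E\ln K-\mathbb E\,D(P_f\Vert Q)+o(1). \tag{12}
$$

Write $z_k=g(W,k)$, and omit $W$ from $\pi$. For $0<\delta<1$, call $k$ *early* if $kJp_{f_{z_k}}\le\delta$. The expected number of early indices is $\sum_jp_j\lfloor\delta/(Jp_j)\rfloor\le\delta$. Hence $\Pr(Y\le\ln\delta)\le\delta$. Applying this at every smaller threshold and integrating gives

$$
\mathbb E(\ln\delta-Y)^+\le\delta. \tag{13}
$$

Fix $1\le i\le J/2$, and put $S=\{z_1,\dots,z_s\}$ and $h=f-i\mathbf 1_S$. The vector $h$ is within $i$ adjacency steps of $f$. For each $k\le s$, it is also within $i$ steps of $f-2i\mathbf 1_{\{z_k\}}$: each step lowers coordinate $z_k$ and raises the rest of $S$. All vectors on these paths lie in $\{-J,\dots,J\}^n$.

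Since $\sum_k\pi_h(k)=1$, inequality (11) gives

$$
\mathbf 1\{\text{no index is early}\}\le e^{i\varepsilon'}\Big(\sum_{k\text{ not early}}\pi_{f-2i\mathbf 1_{\{z_k\}}}(k)+\sum_{k>s}\pi_f(k)\Big). \tag{14}
$$

By Markov's inequality, the last sum has expectation at most $L/\ln s$.

Let $f[z\leftarrow j]$ denote $f$ with coordinate $z$ set to $j$. By independence of the coordinates, the first sum in (14) has expectation

$$
\sum_{j=1}^Jp_j\,\mathbb E\sum_{k:\,kJp_j>\delta}\pi_{f[z_k\leftarrow j-2i]}(k).
$$

For $j>2i$, we have $p_j=e^{-2i\theta}p_{j-2i}$. The $j$-th term therefore equals

$$
e^{-2i\theta}\Pr\big(f_Z=j-2i,\ Y>\ln\delta+2i\theta\big).
$$

For $j\le2i$, drop the restriction on $k$ and group the indices by the value of $z_k$. By exactness, the $j$-th term is at most

$$
p_j\sum_{z=1}^n\mathbb E\,P_{f[z\leftarrow j-2i]}(z)=\frac{e^{-2i\theta}}J+o(1).
$$

Taking expectations in (14), we conclude that

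$$
\Pr(Y>\ln\delta+2i\theta)\ge(1-\delta)e^{-i(\varepsilon'-2\theta)}-\frac{2i}J-\frac{e^{2i\theta}L}{\ln s}-o(1). \tag{15}
$$

### E.4 Completing the proof

Suppose that redundancy $R<\infty$ is achievable for all these mechanisms. We may take $L=2J\theta+R$, which does not depend on $s$ or $n$. For any integer $I\le J/2$, equations (12) and (13) give

$$
R+o(1)\ge\mathbb EY\ge\ln\delta-\delta+2\theta\sum_{i=1}^I\Pr(Y>\ln\delta+2i\theta).
$$

Insert (15). Let $n$, then $s$, then $J$ tend to infinity. Then let $\theta\uparrow\varepsilon$ and finally $I\to\infty$. The result is

$$
R\ge(1-\delta)G+\ln\delta-\delta,\qquad G=2\varepsilon\sum_{i\ge1}e^{-i(\varepsilon'-2\varepsilon)} .
$$

If $\varepsilon'\le2\varepsilon$, then $G=\infty$, a contradiction.

If $\varepsilon'=2\alpha\varepsilon$ with $\alpha>1$, then $G=2\varepsilon/(e^{2(\alpha-1)\varepsilon}-1)$. The inequalities $1/t-1/2\le1/(e^t-1)\le1/t$ give

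$$
\frac1{\alpha-1}-\varepsilon\le G\le\frac1{\alpha-1}.
$$

Choosing $\delta=1/(1+G)$ yields $R\ge G-\ln(1+G)-1$, which implies the stated lower bound.

For the stronger assertion when $\varepsilon'<2\varepsilon$, fix $\theta\in(\varepsilon'/2,\varepsilon)$ and $\delta=1/2$. Choose $i$ with $e^{i(2\theta-\varepsilon')}\ge6$, and set $J=2i$. For any fixed $L$, the right side of (15) exceeds $1$ once $s$ and then $n$ are large enough. So no finite $L$ serves the whole family, although all its divergences are at most $4i\theta$. $\square$
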